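# Allowed Numbers of Generations in Free Fermionic String Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study which net numbers of generations $N_g$ can occur in free fermionic heterotic models with real left-moving internal fermions and a level-one observable gauge group. We start from an index formula that needs neither a $(2,2)$ submodel nor spacetime supersymmetry. For arbitrary basis vectors and GSO coefficients we prove that $N_g\le 48$ with supersymmetry and $N_g\le 729$ without it, and that both bounds are attained. For supersymmetric models with symmetric internal boundary conditions, the possible values are exactly $0,1,\dots,10,12,14,16,20,24,32,48$. We also prove that the gaps found numerically by Faraggi, Kounnas and Rizos are exact for their basis. Explicit models with 7, 9, 13, 14 and 18 generations show that these five gaps are not properties of the fermionic construction itself.

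## 1. Introduction.

Quarks and leptons come in three generations, and the Standard Model does not explain this number. In a string vacuum it is the index of a world-sheet operator [1,2]. One can therefore hope both to compute it in a given model and to decide which values a whole class of models permits.

For the free fermionic models [3,4], Giannakis, Nanopoulos and Yuan [5] wrote this index as a sum over spin structures. Their formula assumes spacetime supersymmetry. It also requires a choice of internal right-moving fermions, which they could specify only when the model contains a $(2,2)$ submodel.

Later work has mostly fixed a basis and scanned the GSO coefficients. For a basis of twelve vectors with symmetric internal boundary conditions, Faraggi, Kounnas and Rizos [6,7] found no $SO(10)$ models with
$$7,\ 9,\ 11,\ 13,\ 14,\ 15,\ 17,\ 18,\ 19,\ 21,\ 22,\ 23 \tag{1.1}$$
generations. They left open whether such values are rare or forbidden in symmetric $Z_2\times Z_2$ orbifolds. Similar gaps appear in the Pati–Salam [8] and flipped $SU(5)$ [9] scans, and Gato-Rivera and Schellekens [10] suggested that the absence of seven families might be an artifact of free fermions. The geometric orbifolds were studied in [11], and classes of asymmetric models in [12]. Recently Ardakanian [13] bounded the multiplicity of a Standard Model representation at a single orbifold fixed point.

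Our aim is to obtain results that hold for every basis. In section 2 we attach an index to a gauge weight, which removes both restrictions of [5]. In section 3 we prove the bounds 48 and 729. In section 4 we show that only eighteen values can occur in supersymmetric symmetric models, including those in which $SO(10)$ is broken. In section 5 we realize all eighteen values and both bounds, explain the list (1.1), and give asymmetric models with values that no symmetric model can have. Section 6 contains our conclusions.

## 2. The index of a gauge weight.

We use the formulation of [4]. The left-movers are the complex transverse fermion $\psi$ and six real triples $(\chi^I,y^I,\omega^I)$. There are $n_r$ real and $n_c$ complex right-movers, with $n_r+2n_c=44$.

The boundary condition vectors form a finite additive group $\Xi$ containing $\mathbf 1$. Their entries lie in $(-1,1]$ and are added mod 2. On $\psi$ and on the real fermions the entries are $0$ (antiperiodic) or $1$ (periodic). The product $\alpha\cdot\beta$ is taken left minus right, and each real fermion has weight $\frac12$. We put $\delta_\alpha=(-1)^{\alpha(\psi)}$ and write $\Xi^\pm$ for the vectors with $\delta_\alpha=\pm1$. The GSO phases and the vectors obey
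$$C[\alpha,\beta+\gamma]=\delta_\alpha C[\alpha,\beta]C[\alpha,\gamma],\quad C[\alpha,\beta]C[\beta,\alpha]=e^{i\pi\alpha\cdot\beta/2},\quad C[\alpha,\alpha]=-e^{i\pi\alpha\cdot\alpha/4}C[\alpha,\mathbf 1], \tag{2.1}$$
$$\alpha(\chi^I)+\alpha(y^I)+\alpha(\omega^I)=\alpha(\psi)\pmod 2 . \tag{2.2}$$
In addition, the number of real fermions periodic in any four given vectors is even. We call this the parity rule, and we need it only for three vectors.

Let $R_\alpha$ be the set of real fermions periodic in $\alpha$, and write $\beta\perp\alpha$ if $R_\alpha\cap R_\beta$ is empty. The complex fermions carry charges $Q=\alpha/2+F$ with $F$ integral. We write $Q=(Q_L;p)$. The one-loop partition function gives the number of states of charge $Q$ without further oscillators as
$$m(\alpha,F)=\frac{2^{|R_\alpha|/2}}{|\Xi|}\sum_{\beta\perp\alpha}\delta_\alpha C[\alpha,\beta]\,e^{i\pi\beta\cdot F}. \tag{2.3}$$
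The summand is a character in $\beta$. If $d(\Xi,u)$ denotes the number of distinct restrictions of elements of $\Xi$ to a set $u$ of real fermions, then
$$m(\alpha,F)=2^{|R_\alpha|/2}/d(\Xi,R_\alpha) \tag{2.4}$$
when this character is trivial on all $\beta\perp\alpha$, and $m=0$ otherwise.

Two real fermions of the same handedness, with equal boundary conditions throughout $\Xi$, may be traded for a complex one. Summing over its ground state charges reproduces (2.3).

Suppose that $\alpha,\alpha'\in\Xi^-$ have no periodic real fermions and contain states of charges $Q,Q'$. Multiply the conditions $\delta_\alpha C[\alpha,\alpha']e^{i\pi\alpha'\cdot F}=1$ and $\delta_{\alpha'}C[\alpha',\alpha]e^{i\pi\alpha\cdot F'}=1$. By (2.1) we recover the familiar integrality of the fermionic charges [3],
$$Q\cdot Q'\in\mathbb Z . \tag{2.5}$$

We assume, as usual, that the Cartan generators of the observable group are combinations of the currents of the complex right-movers. The weight $w$ of a state is then the orthogonal projection of $p$ on a fixed subspace. Let $n_\pm(w)$ count the massless fermions of weight $w$ and helicity $Q_\psi=\pm\frac12$, and define
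$$N(w)=n_+(w)-n_-(w).$$
The number of generations is $N_g=|N(w)|$, where $w$ is the highest weight of the appropriate level-one representation:

| Representation | $w^2$ |
|---|---|
| $\mathbf{27}$ of $E_6$ | $4/3$ |
| $\mathbf{16}$ of $SO(10)$, or Pati–Salam $(\mathbf 4,\mathbf 2,\mathbf 1)$ | $5/4$ |
| $\mathbf{10}$ of $SU(5)$, or $(\mathbf 3,\mathbf 2)_{1/6}$ with canonical hypercharge | $6/5$ |
| $(\mathbf 3,\mathbf 2)$, summed over hypercharges | $7/6$ |

In each case $w$ occurs once in the representation shown and in no other massless one. From now on we assume only that $w^2\ge 7/6$.

The charges of such a state contribute more than $\frac12$ to its right-moving conformal weight, so no further oscillator is possible. The state is massless exactly when three conditions hold:

- one fermion of each left-moving triple is periodic;
- $Q_\psi=\pm\frac12$;
- $p^2+r/8=2$, where $r$ counts the periodic real right-movers.

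In particular $r\le6$. Subtracting (2.3) at $F_\psi=-1$ from its value at $F_\psi=0$ gives
$$N(w)=-\frac{2}{|\Xi|}\sum_{(\alpha,F)}2^{|R_\alpha|/2}\sum_{\beta\in\Xi^-,\ \beta\perp\alpha}C[\alpha,\beta]\,e^{i\pi\beta\cdot F}. \tag{2.6}$$
The first sum runs over the solutions of the mass conditions with weight $w$ and $F_\psi=0$. This elementary formula is a coefficient of the chiral partition function of [2]. It requires no choice of internal right-movers.

It becomes very simple in an *$SO(10)$ model*. By this we mean that all entries are 0 or 1, five complex fermions $\bar\psi^{1,\dots,5}$ always have equal boundary conditions, and $w=(\frac12,\frac12,\frac12,\frac12,\frac12)$. We identify a vector with its set of periodic fermions, put $P=\{\psi,\bar\psi^{1,\dots,5}\}$, and regard all other fermions as real. A *family sector* consists of $P$, six left-movers and six right-movers. All the $C$'s are signs, so $\alpha\cdot\beta$ is even, and every $\beta$ in (2.6) contains $P$. Thus
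$$N=-\frac{128}{|\Xi|}\sum_{\alpha\ {\rm family}}\ \sum_{\beta:\ \alpha\cap\beta=P}C[\alpha,\beta]. \tag{2.7}$$
We call $\beta$ a *partner* of $\alpha$ when $\alpha\cap\beta=P$. Then $\alpha$, $\beta$ and $\mathbf 1+\alpha+\beta$ are mutual partners, and (2.1) gives
$$C[\beta,\alpha]=C[\alpha,\beta],\qquad C[\alpha,\mathbf 1+\alpha+\beta]=-e^{i\pi\alpha\cdot\alpha/4}\,C[\alpha,\beta]. \tag{2.8}$$
The last prefactor is $+1$ for a family sector.

## 3. Bounds on the index in free fermionic string models.

We shall pass to subgroups of $\Xi$ in which the relevant fermions are complex, and then apply (2.5). Three preliminary facts are needed.

**Pairing.** Let $\Xi'$ be a subgroup containing $\mathbf 1$, and let $R$ be a set of at most six real fermions. Suppose that any two vectors of $\Xi'$ are simultaneously periodic on an even number of members of $R$. Then $R$ splits into pairs with equal boundary conditions throughout $\Xi'$.

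To see this, sort $R$ into classes with equal boundary conditions, and suppose some classes have odd size. If there are several, choose a vector that distinguishes two of them. After adding $\mathbf 1$ if necessary, it is periodic on at least one and at most half of the odd classes. At most two such steps isolate a single odd class, which contradicts the hypothesis.

**Restriction.** Let $u\subset R_\alpha$. Let $\Xi'$ be a subgroup containing $\mathbf 1$ and $\alpha$, all of whose elements are constant on $u$, and let $m'$ be (2.3) computed in $\Xi'$. Then
$$m(\alpha,F)\le \frac{2}{d(\Xi,u)}\,m'(\alpha,F). \tag{3.1}$$
Indeed, $m\ne0$ implies $m'\ne0$. Restriction to $u$ shows that $d(\Xi,R_\alpha)/d(\Xi',R_\alpha)\ge d(\Xi,u)/2$, and (2.4) applies.

**At most eight charges.** Consider Euclidean vectors $p$ with $p^2=2$ and projection $w$, divided into at most four classes. Suppose that $p\cdot p'$ is an integer within a class and half an odd integer between classes. We claim there are at most eight vectors.

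Choose $t$ with $(2t-t^2)w^2=7/6$ and put $v=p-tw$, so that $v\cdot v'=p\cdot p'-7/6$. Then $v^2=5/6$. By the Cauchy–Schwarz inequality, distinct vectors in one class have product $-\frac16$, and vectors in different classes have product $\frac13$ or $-\frac23$. The sum of $n$ vectors from one class has squared length $n(6-n)/6$, so $n\le6$. This one-class estimate is the one used in [13].

If no class has more than two members we are done. Otherwise take $v_1,v_2,v_3$ in a class $A$. Their Gram matrix has inverse $I+J/3$, where $J$ is the matrix of ones. For $v\notin A$, let $j$ of the three products $v\cdot v_i$ equal $-\frac23$. The projection of $v$ on the span of the $v_i$ has squared length
$$\tfrac13(1+j)+\tfrac13(1-j)^2 .$$
This is at most $\frac56$ only for $j=0,1$, when it equals $\frac23$. There are thus four possible projections, and two different ones have product $0$ or $-\frac13$.

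The remaining component of $v$ has squared length $\frac16$. For $v,v'\notin A$ we therefore have $v\cdot v'\in[\frac12,\frac56]$ if their projections agree, and $v\cdot v'\in[-\frac12,\frac16]$ otherwise. Neither interval contains $\frac13$ or $-\frac23$, so all vectors outside $A$ belong to one class $B$. The first interval does not contain $-\frac16$, so $|B|\le4$. If $|B|\le2$, the total is at most eight. If $|B|\ge3$, exchanging the roles of $A$ and $B$ gives $|A|\le4$. This proves the claim.

**The general bound.** Call a choice $u$ of one fermion from each left-moving triple a *transversal*. Fix $u$, and let $\Xi'$ consist of the vectors constant on $u$. In $\Xi'$ the members of $u$ form three complex fermions.

In any massless sector with transversal $u$ and weight $w$, the parity rule and the pairing argument apply to the periodic real right-movers. We fix one pairing within each even class, and use it for all these sectors. Their states are now labelled by charges $(Q_L;p)$ with $p^2=2$.

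At fixed helicity there are eight values of $Q_L$. They form two classes of four, according to the parity of the number of minus signs. The product $Q_L\cdot Q_L'$ is integral within a class and half-integral between classes. By (2.5) and the eight-charge bound there are at most $4\cdot8$ states in $\Xi'$. Then (3.1) gives
$$n_\pm(w)\le 64\sum_u \frac1{d(\Xi^+,u)}, \tag{3.2}$$
where the sum runs over the transversals that occur in $\Xi^-$.

To bound this sum, let $\mathcal C$ be any group of binary vectors on $n$ triples, and let $T$ be a set of transversals lying in one coset of $\mathcal C$. We show by induction that
$$\sum_{u\in T}1/d(\mathcal C,u)\le(3/2)^n .$$
The case $n=0$ is trivial. For a fermion $f$ of the first triple, let $\mathcal C_f$ be the subgroup vanishing on $f$, with the first triple deleted. For $u\in T$ containing $f$, the sets $u\setminus f$ lie in one coset of $\mathcal C_f$, and $d(\mathcal C,u)=d(\mathcal C,f)\,d(\mathcal C_f,u\setminus f)$. These $u$ therefore contribute at most $(3/2)^{n-1}/d(\mathcal C,f)$. If only one $f$ occurs in $T$, we are done. Otherwise $d(\mathcal C,f)=2$ for each $f$ that occurs, and at most three occur.

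Taking $n=6$ in (3.2), we obtain **for every model**
$$n_\pm(w)\le 729,\qquad |N(w)|\le729 . \tag{3.3}$$

**The supersymmetric bound.** We call a model *supersymmetric* if $S=\{\psi,\chi^{1,\dots,6}\}$ belongs to $\Xi$ and its sector contains a massless gravitino. The pairing argument applies to the six $\chi$'s. After relabelling the triples, they form complex fermions $\chi^{12},\chi^{34},\chi^{56}$.

Survival of the gravitino forces $C[S,\beta]=\pm1$, and $2S=0$ forces $C[\beta,S]=\pm1$. Hence $S\cdot\beta$ is even for every $\beta$. A vector of $\Xi^-$ therefore has either one or all three of these complex fermions periodic. If only the $i$-th is periodic, we say that the vector lies in *plane $i$*. Sectors with all three periodic have no $\beta$ in (2.6), so
$$N(w)=N_1+N_2+N_3,$$
where $N_i$ is the contribution of plane $i$.

A massless sector of plane 1 selects a set $u$ containing one of $y^I,\omega^I$ for each $I=3,\dots,6$. Let $\bar u$ consist of the other four. Let $E$ be the group of restrictions to these eight fermions of the vectors antiperiodic on all of $S$.

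Two sectors of plane 1 differ by such a vector, and $\mathbf 1+S$ exchanges $u$ with $\bar u$. Hence at most $|E|/2$ unordered pairs $\{u,\bar u\}$ occur. By (2.2), elements of $E$ agree on $y^I$ and $\omega^I$, so $d(\Xi,u)$ and $d(\Xi,\bar u)$ are at least $|E|$.

For a given pair, let $\Xi'$ consist of the vectors that are constant on $u$ and constant on $\bar u$. It contains $S$. We pair the fermions of $u$, those of $\bar u$, and the right-movers as before. Applying (2.5) to a state and the gravitino fixes the $\chi^{12}$ charge in terms of the helicity.

At fixed helicity, the remaining left-moving charges are $(\pm\frac12,\pm\frac12,0,0)$ and $(0,0,\pm\frac12,\pm\frac12)$. They form four mutually orthogonal antipodal pairs. Thus $Q_L\cdot Q_L'$ is $0$ or $1$ within a pair and $\frac12$ between pairs. The eight-charge bound allows at most $2\cdot8$ states in $\Xi'$.

By (3.1), plane 1 contains at most $(|E|/2)(2/|E|)\cdot16=16$ states of weight $w$ and given helicity. The other planes are alike. We obtain **for every supersymmetric model**
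$$|N_i|\le16,\qquad |N(w)|\le48 . \tag{3.4}$$

## 4. The index in symmetric models.

A model is *symmetric* if its right-movers consist of twelve real fermions $\bar y^I,\bar\omega^I$, which always have the boundary conditions of $y^I,\omega^I$, and sixteen complex fermions with arbitrary boundary conditions. This includes the models of [6–9].

In this section the model is symmetric and supersymmetric, and $w^2>7/6$. We may assume $N(w)\neq0$. A pair $\alpha,\beta$ in (2.6), together with $\mathbf 1+\alpha+\beta$, then supplies a vector in each plane. In what follows the $\chi$'s are treated as complex.

The twelve pairs $(y^I,\bar y^I)$ and $(\omega^I,\bar\omega^I)$ cancel in all dot products. We attach a bit $f_j$ to each pair $j$. Let $\Lambda$ be the set of all $\lambda=(\alpha,Q,f)$ such that
$$\delta_\alpha C[\alpha,\beta]\,e^{i\pi\beta\cdot F}(-1)^{\sum_j\beta(j)f_j}=1\qquad\text{for all }\beta\in\Xi . \tag{4.1}$$
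By orthogonality of characters, $m(\alpha,F)$ is the number of solutions $f$ that vanish on the antiperiodic pairs. The set $\Lambda$ has four properties.

(a) It is closed under $\lambda+\lambda'-\lambda''$. Indeed, (4.1) is equivalent to
$$\delta_\alpha\delta_\beta C[\beta,\alpha]^*e^{i\pi\beta\cdot Q}(-1)^{\sum\beta(j)f_j}=\delta_\beta,$$
whose left side is a character in $\lambda$.

(b) It is preserved by three kinds of moves. We may add 2 to any left-moving charge. We may add $(1,1,1,1)$ to $Q_L$, because $S\cdot\beta$ is even. By (2.2), we may also flip both bits of triple $I$ while adding 1 to $Q_\psi$ and to the charge of the complex fermion containing $\chi^I$. We call this last move $g_I$.

(c) The number $Q\cdot Q+\sum_j(1+\alpha(j))f_j$ is an odd integer. This follows from (4.1) at $\beta=\alpha$ and $\beta=\mathbf 1$, the last rule in (2.1), and $F\cdot F\equiv\mathbf 1\cdot F \pmod 2$.

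(d) For $\alpha,\alpha'\in\Xi^-$, the number $2Q\cdot Q'+\sum_j\big(\alpha(j)f_j'+\alpha'(j)f_j\big)$ is an even integer. This follows as (2.5) did.

We give each element a *label* $z$, with components
$$z_I=(a_I,\phi_I)=\big(\alpha(\omega^I),\ f_{y^I}+f_{\omega^I}\big)\in\mathbb F_2^2 .$$
The label is additive. It lies in $U_1\oplus U_2\oplus U_3$, where $U_i=\mathbb F_2^4$ collects $I=2i-1,2i$. The space $U_i$ carries the symplectic form $\Omega_i=\sum_I(a_I\phi_I'+a_I'\phi_I)$.

Call $\lambda\in\Lambda$ *admissible in plane $i$* if $\alpha$ lies in that plane, the $U_i$ component of $z$ vanishes, $p^2=3/2$, and $p$ projects to $w$. The massless states counted by $N_i$ correspond to the admissible elements for which $f$ vanishes on the antiperiodic pairs and $Q_L^2=\frac12$.

Every admissible element can be made massless without changing $z$ or $p$. First use the moves $g_I$ to clear the bits on the antiperiodic pairs. Now $Q_L$ has two half-integer entries and two integer entries $n,n'$. The square of a half-integer is $\frac14$ mod 2, so (c) shows that $n+n'$ is even. The other two moves then set $n=n'=0$ and bring the half-integers to $\pm\frac12$.

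**The states of one plane.** For a massless state, $|p-w|^2=\frac32-w^2<\frac13$. Any two such states therefore have $|p-p'|^2<\frac43$. If they lie in the same plane, (d) makes this number an integer, so it is $0$ or $1$. A unit equilateral triangle has squared circumradius $\frac13$. Hence *at most two values of $p$ occur in a plane*.

The label determines the massless state within its plane. If $z=z'$, then $f=f'$ and (d) gives $Q\cdot Q'\in\mathbb Z$. Applying (d) with the gravitino gives $Q_L'=\pm Q_L$. So $p\cdot p'$ is half an odd integer, which forces $p=p'$ and hence $\alpha=\alpha'$. Finally, (4.1) with $\beta$ in another plane excludes $Q_L'=-Q_L$.

Let $Z_i$ be the set of labels of massless states in plane $i$, and write the helicity as $\frac12(-1)^{h(z)}$. Among any three states of the plane, two have the same $p$, say $p'=p''$. Then $\lambda+\lambda'-\lambda''$ is admissible, with label $z+z'+z''$. Thus $Z_i$ is empty or an affine space. In the latter case we denote its space of differences by $D_i$.

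We now follow the helicity as $\lambda+\lambda'-\lambda''$ is made massless, taking plane 1 for definiteness. The bits on the antiperiodic pairs vanish exactly when $f_{\omega^I}=a_I\phi_I$ for all $I$. The move $g_I$ is therefore needed exactly when the sum of $a_I\phi_I$ over the four labels $z,z',z'',z+z'+z''$ is odd. This sum is the $I$-th term of the symplectic product of $x=z+z'$ and $x'=z+z''$.

After these moves, the charges of $\chi^{34}$ and $\chi^{56}$ have parities $\Omega_2(x,x')$ and $\Omega_3(x,x')$. We have seen that these parities agree, so the moves $g_I$ have shifted $Q_\psi$ by an even integer. The move $(1,1,1,1)$ is needed exactly when the common parity is odd. Consequently
$$h(z)+h(z+x)+h(z+x')+h(z+x+x')=\Omega_2(x,x')=\Omega_3(x,x')\qquad(x,x'\in D_1). \tag{4.2}$$

So $N_1=\sum_{z\in Z_1}(-1)^{h(z)}$ is a quadratic Gauss sum. We recall the standard evaluation, obtained by squaring the sum. On a space of dimension $n$, with polar form of rank $2k$, the sum is $\pm2^{n-k}$ if $h$ is invariant under translations by the radical, and is zero otherwise. Hence
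$$N_1=0\quad\text{or}\quad N_1=\pm2^{\nu_1}, \tag{4.3}$$
where $\nu_1$ is the largest dimension of a subspace of $D_1$ on which $\Omega_2=\Omega_3$ vanishes. For the twelve-vector basis, the affine structure within one plane was found in [7].

**Relations between planes.** Suppose $Z_1$ and $Z_2$ are both nonempty. We claim that
$$D_1\cap U_3=D_2\cap U_3 . \tag{4.4}$$
Take states $\lambda,\lambda'$ in plane 1 whose labels differ by $x\in U_3$. Take a state $\mu$ in plane 2, with right-moving charge $q$.

If $p=p'$, then $\mu+\lambda-\lambda'$ is admissible in plane 2. If $p\ne p'$, then $p\cdot p'=1$. The left-moving product between states of different planes is $\pm\frac14$, so (d) gives $p\cdot q\in\frac14+\frac12\mathbb Z$. Since $|p-q|^2<\frac43$, we find $p\cdot q=\frac54$, and likewise $p'\cdot q=\frac54$. Therefore
$$(p+p'-q)^2=\tfrac92+2-5=\tfrac32,$$
and $\lambda+\lambda'-\mu$ is admissible in plane 2. In both cases the label of $\mu$ has been shifted by $x$, so $x\in D_2$. Exchanging the planes proves (4.4).

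We can therefore define $s_k=\dim(D_i\cap U_k)$ using any nonempty plane $i\ne k$. If there is none, we put $s_k=0$.

By (4.2), both forms vanish on $(D_1\cap U_2)\oplus(D_1\cap U_3)$. This gives $s_2,s_3\le2$ and $\nu_1\ge s_2+s_3$. Conversely, a subspace of $D_1$ on which $\Omega_2$ vanishes projects to an isotropic subspace of $U_2$, which has dimension at most two. The kernel of this projection lies in $D_1\cap U_3$, so $\nu_1\le2+s_3$. By symmetry, for every nonempty plane $i$ and $\{i,j,k\}=\{1,2,3\}$,
$$s_j+s_k\le\nu_i\le2+\min(s_j,s_k). \tag{4.5}$$

Order the planes so that $s_1\ge s_2\ge s_3$. Each $N_i$ is then divisible by $2^{s_2+s_3}$, while $|N_1|,|N_2|\le2^{2+s_3}$ and $|N_3|\le2^{2+s_2}$. There are six cases:

| $(s_2,s_3)$ | (0,0) | (1,0) | (1,1) | (2,0) | (2,1) | (2,2) |
|---|---|---|---|---|---|---|
| $N_g$ is divisible by | 1 | 2 | 4 | 4 | 8 | 16 |
| $N_g$ is at most | 12 | 16 | 24 | 24 | 32 | 48 |

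In the first case 11 is excluded, because it is not a sum of three numbers from $\{0,\pm1,\pm2,\pm4\}$. We conclude that **in every supersymmetric symmetric model**
$$|N(w)|\in\{0,1,2,3,4,5,6,7,8,9,10,12,14,16,20,24,32,48\}. \tag{4.6}$$

## 5. Some explicit examples.

All models in this section are $SO(10)$ models, so (2.7) applies. Their real fermions come in pairs with equal boundary conditions, which ensures the parity rule. Their basis vectors satisfy (2.2), $v\cdot v\in4\mathbb Z$ and $v\cdot v'\in2\mathbb Z$. Under these conditions one sign $C[v,v']$ may be chosen freely for each unordered pair of distinct vectors in a basis containing $\mathbf 1$ [4]. Except in the last example, we take $C[S,v]=-1$ for all basis vectors, which keeps a gravitino.

We begin with the NAHE basis $\{\mathbf 1,S,b_1,b_2,b_3\}$ [14], where
$$\begin{aligned}
b_1&=P\cup\{\chi^{12},y^{34},y^{56}\,|\,\bar y^{34},\bar y^{56},\bar\eta^1\},\\
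b_2&=P\cup\{\chi^{34},y^{12},\omega^{56}\,|\,\bar y^{12},\bar\omega^{56},\bar\eta^2\},\\
b_3&=P\cup\{\chi^{56},\omega^{12},\omega^{34}\,|\,\bar\omega^{12},\bar\omega^{34},\bar\eta^3\}.
\end{aligned}\tag{5.1}$$
Here $y^{34}$ stands for $y^3,y^4$, and the $\bar\eta^i$ are complex. The other eight complex fermions form $\zeta=\mathbf 1+b_1+b_2+b_3=\{\bar\phi^{1,\dots,8}\}$. The partners of $b_i$ are $b_j$ and $b_j+\zeta$ with $j\ne i$. Equations (2.7) and (2.8) give $N=-8\sum_{i\ne j}C[b_i,b_j]$, in agreement with [5] up to the overall sign convention. The value 48 in (3.4) is thus attained.

**All symmetric values.** Adjoin the six vectors $e_I=\{y^I,\omega^I|\bar y^I,\bar\omega^I\}$ and
$$z_1=\{\bar\phi^{1,2,3,4}\},\qquad z_2=\{\bar\phi^{1,2,5,6}\},\qquad z_3=\{\bar\phi^{1,3,5,7}\}.$$
Put $H=\langle\zeta,z_1,z_2,z_3\rangle$ and $L_i=\langle e_{2i-1},e_{2i}\rangle$. Then $|\Xi|=2^{14}$. The family sectors of plane 1 are $b_1+x_2+x_3$, with $x_i\in L_i$. Each has 128 partners, namely the elements of
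$$(b_2+x_3+L_1+H)\ \cup\ (b_3+x_2+L_1+H).$$
The other planes are analogous.

As a starting point choose, for $i\ne j$ and $I\neq J$,
$$C[b_i,b_j]=C[b_i,e_I]=C[b_i,z_a]=C[e_I,\mathbf 1]=-1,\qquad C[e_I,e_J]=C[e_I,z_a]=1 .$$
For $x$ in the span of the $e_I$, the rules (2.1) imply
$$C[\alpha+x,\beta]=\delta_\beta\,C[\alpha,\beta]\,C[x,\beta]. \tag{5.2}$$
The character $\delta_\beta C[x,\beta]$ is trivial on $\mathbf 1,b_j,e_J,z_a$. By (2.8), the character $-C[b_i,\beta]$ is trivial on $H$, as well as on the $e_J$ and the other two $b_j$. Thus every coefficient in (2.7) equals $-1$.

Now let $\varphi:L_1\oplus L_2\oplus L_3\to H^*\cong\mathbb F_2^4$ be any linear map. Define a symmetric bilinear form on $\Xi$ by
$$B(x,z)=\varphi(x)(z),\qquad B(x,x')=\varphi(x)(\zeta)\,\varphi(x')(\zeta)$$
for $x,x'\in L_1\oplus L_2\oplus L_3$ and $z\in H$. We take $B=0$ on $H\times H$ and whenever one argument is $S$ or a $b_i$. Since $B(\alpha,\alpha)=B(\alpha,\mathbf 1)$, the coefficients $(-1)^BC$ again satisfy (2.1). They also keep the gravitino.

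For the sector $b_1+x$, the sum over $H$ in (2.7) now vanishes unless $\varphi(x)=0$. If $\varphi(x)=0$, then $B$ vanishes on all its partners, and the sector contributes exactly one generation. With $M_i=\varphi(L_i)$ we find
$$N=\sum_{i<j}2^{\,4-\dim(M_i+M_j)} . \tag{5.3}$$
The $M_i$ are arbitrary subspaces of $\mathbb F_2^4$ of dimension at most two. The following table lists generators in terms of a basis $a,b,c,d$.

| $N$ | $M_1;\ M_2;\ M_3$ | $N$ | $M_1;\ M_2;\ M_3$ |
|---|---|---|---|
| 48 | $0;\ 0;\ 0$ | 9 | $a,b;\ c,d;\ 0$ |
| 32 | $a;\ 0;\ 0$ | 8 | $a,b;\ a,b;\ c$ |
| 24 | $a,b;\ 0;\ 0$ | 7 | $a,b;\ c,d;\ c$ |
| 20 | $a;\ b;\ 0$ | 6 | $a,b;\ c,d;\ c,d$ |
| 16 | $a,b;\ a;\ 0$ | 5 | $a,b;\ c,d;\ a,c$ |
| 14 | $a,b;\ c;\ 0$ | 4 | $a,b;\ c,d;\ c,a+d$ |
| 12 | $a,b;\ a,b;\ 0$ | 3 | $a,b;\ c,d;\ a+c,b+d$ |
| 10 | $a,b;\ a,c;\ 0$ | | |

In the model with $N=3$, only the sectors $b_i$ contribute. Adding 1 to $B(b_i,e_{2i})$, $B(e_{2i},b_i)$ and $B(e_{2i},e_{2i})$ preserves consistency. It removes the contribution of $b_i$ and leaves the other two unchanged. Repeating this gives $N=2,1,0$. Hence **every value in (4.6) occurs**.

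**The twelve-vector basis.** The group used in [6,7] is obtained by omitting $z_2$ and $z_3$. We show that it cannot give 7, 9 or 14 generations, for any supersymmetric choice of coefficients. By section 4, these values require the $|N_i|$ to be $(4,2,1)$, $(4,4,1)$ or $(8,4,2)$ in some order. After permuting the planes, we would have $|N_1|=4|N_3|\ne0$, with $N_2$ an even multiple of $N_3$.

Every triple of mutual partners is now obtained from the three vectors $b_i+x_j+x_k$ by adding $z_1$ to the $a$-th and $z_1+\zeta$ to the $b$-th, for some $a,b\in\{1,2,3\}$. The $i$-th member is a family sector when $a,b\ne i$.

In this smaller group, (5.2) also holds with $z_1$ or $z_1+\zeta$ in place of $x$, because their products with all vectors lie in $4\mathbb Z$. Together with (2.8), it shows that the coefficient of any two members is
$$\pm(-1)^{q(x)+\ell_a(x)+\ell'_b(x)},\qquad x=(x_1,x_2,x_3).$$
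Here $q$ is a fixed quadratic form, $\ell_a$ and $\ell_b'$ are linear, and the sign does not depend on $x$. Consequently
$$N_i=\frac1{16}\sum_{a,b\ne i}\pm G_{ab},\qquad G_{ab}=\sum_x(-1)^{q(x)+\ell_a(x)+\ell'_b(x)} .$$
The sum $G_{ab}$ is nonzero exactly when $q+\ell_a+\ell_b'$ vanishes on the radical of the polar form of $q$. All nonzero sums have the same magnitude $G$.

The relation $|N_1|=4|N_3|\neq0$ forces $|N_3|=G/16$, and forces all four terms of $N_1$ to be nonzero. Then $\ell_2=\ell_3$ and $\ell_2'=\ell_3'$ on the radical. So $N_2$ and $N_3$ contain equally many nonzero terms, and $N_2$ is an odd multiple of $N_3$. This is a contradiction. Together with (4.6), it proves that **all the gaps (1.1) are exact for that basis**.

**Asymmetric models.** We return to the NAHE basis, with $C[b_1,b_2]=C[b_1,b_3]=-1$. First adjoin the single vector
$$v=\{y^1,\omega^1\,|\,\bar y^1,\bar\omega^1,\bar\omega^{56},\bar\eta^2,\bar\phi^{1,2}\},$$
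and take $C[b_2,b_3]=C[b_1,v]=-1$. The family sectors in the three planes are $b_1,b_2,b_3$ and $b_2+v$.

The partners of $b_1$ are the eight vectors in $b_2+\langle v,\zeta\rangle$ and $b_3+\langle v,\zeta\rangle$. The sectors $b_2$ and $b_3$ have only their four NAHE partners. The partners of $b_2+v$ are $b_1$ and $\mathbf 1+b_1+b_2+v$. By (2.1) and (2.8), all the coefficients are $-1$. Since $|\Xi|=64$,
$$N=2\,(8+4+4+2)=36 .$$

Next, adjoin to the NAHE basis instead
$$c=P\cup\{\chi^{34},\omega^{12},\omega^{56}\,|\,\bar\omega^{12},\bar\phi^{1,5}\},\qquad t=\{\bar y^{12},\bar\omega^{12},\bar\omega^{34},\bar\omega^{56},\bar\phi^{1,2,3,4}\},$$
with $C[b_1,c]=C[b_1,t]=-1$. Now $|\Xi|=128$. The vectors of plane $i$ that contain $P$ form the coset $b_i+\langle b_2+c,t,\zeta\rangle$. The family sectors among them are $b_1,b_2,b_3$ and $c$.

All sixteen of these vectors in planes 2 and 3 are partners of $b_1$. The sectors $b_2$ and $b_3$ again have only their NAHE partners, and $c$ has the two partners $b_1$ and $\mathbf 1+b_1+c$. Thus
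$$N=16+2+4\,(1-C[b_2,b_3]),$$
which is 18 or 26.

To this model we may further adjoin
$$\xi=\{y^{34},\omega^{34},y^{56},\omega^{56}\,|\,\bar y^{12},\bar y^{34},\bar y^{56},\bar\omega^{12}\}.$$
By (2.2), each of three mutual partners contains exactly one fermion from every left-moving triple. Every new vector containing $P$ in plane 2 or 3 contains a whole triple, so no new partners appear. Since $|\Xi|$ doubles, the model with 26 generations becomes one with
$$N=13 .$$
None of the values 13, 18, 26 and 36 appears in (4.6).

**The bound without supersymmetry.** Finally, write the $\bar\eta^i$ as six real fermions $\bar\chi^I$. Let $\Xi$ be generated by $\mathbf 1$, $\zeta$, the $e_I$ and the six vectors $\{\chi^I,y^I|\bar\chi^I,\bar y^I\}$. Set $C[\alpha,\beta]=1$ if both vectors lie in $\Xi^+$, and $C[\alpha,\beta]=-1$ otherwise.

All dot products lie in $4\mathbb Z$, and $\alpha\cdot\alpha$ is $0$ mod 8 on $\Xi^+$ and $4$ mod 8 on $\Xi^-$. Hence (2.1) holds. Every transversal gives one family sector, and each of these has $2^7$ partners. With $|\Xi|=2^{14}$, equation (2.7) gives
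$$N=3^6=729 .$$
This model has tachyons, and serves only to show that (3.3) is sharp.

## 6. Conclusions.

Attaching the index to a gauge weight gives a formula for the number of generations that needs no $(2,2)$ submodel. From the same counting of states we obtained the sharp bounds 48 and 729, with and without supersymmetry, for arbitrary bases and GSO coefficients.

In supersymmetric symmetric models, each twisted plane contributes zero or a signed power of two, and the three exponents obey (4.5). The possible numbers of generations are exactly those in (4.6). This answers the question of [6] for symmetric fermionic models. Among the missing values (1.1), the numbers 7, 9 and 14 are absent only because of the basis used, while the rest are forbidden.

Our arguments assume real left-moving internal fermions and a weight with $w^2\ge7/6$, strictly greater in section 4. They do not cover higher-level embeddings. The examples show that asymmetric models permit further values below 48, but we have not determined their complete list. The best bound for tachyon-free models without supersymmetry also remains open.
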